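\documentclass[fleqn,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Dt}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{titlepage}
\title{\textbf{Quantum-thermal self-diffusion at arbitrary temperature:
global solutions and an exact criterion for fluctuation relaxation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golubjeva and Sidorov proposed self-diffusion as a mechanism of
fluctuation relaxation and supported this numerically at zero
temperature. We show that their equations do not have this property.
Keeping their Fokker--Planck equation and correcting the equation for the
drift velocity, we arrive at a quantum Navier--Stokes system for which we
prove relaxation at every temperature, for fluctuations of any amplitude
and without friction. Smooth solutions with Gaussian tails exist for all
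times in any dimension. In a confining field in up to three dimensions,
all of them tend to equilibrium if and only if the potential has neither a
rotational symmetry nor a separated harmonic direction. Fluctuations of a
homogeneous periodic state decay exponentially.

\bigskip
PACS\{03.65.-w,\ 05.40.-a,\ 47.10.ad\}
\end{abstract}
\end{titlepage}

\section*{\small 1. Introduction}

A hydrodynamic theory of a quantum system in a thermostat should explain
how a disturbed state returns to equilibrium. Golubjeva and Sidorov
\cite{GS} attributed this return to self-diffusion. They extended the
Nelson stochastic mechanics \cite{Nel} to a one-dimensional system for the
drift and diffusion velocities, and they inferred relaxation from a
numerical solution at $T=0$ without an external field. Positive
temperatures and shear viscosity were left for later study.

In this paper, we treat both questions analytically. We first reduce the
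equations of \cite{GS} exactly and find that they cannot describe
relaxation. We then change the equation for the drift velocity, which
brings in the shear viscosity. For the resulting system we prove global
solvability (statement A, Sec.~4), a necessary and sufficient condition for
relaxation in a confining field (statement B, Sec.~5), and exponential
relaxation to a homogeneous state (statement C, Sec.~6).

Statement B is the main result. For a confined quantum Navier--Stokes
fluid, the closest earlier work \cite{FLL} establishes the existence of
weak solutions in a harmonic potential and does not determine their
behavior at large times. Statement C answers a question left open in
\cite{HM}. A detailed comparison is given in Sec.~7.

We set the mass equal to unity. As in \cite{GS}, the thermostat enters
through the self-diffusion coefficient
\begin{equation}\label{D}
D=\frac\hbar2\coth\frac{\hbar\omega}{2k_BT}=\frac\hbar2\sqrt{1+\alpha^2},
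\qquad \alpha=\Bigl(\sinh\frac{\hbar\omega}{2k_BT}\Bigr)^{-1},
\end{equation}
which is positive for all $T\ge0$. The density is $\rho$, the drift
velocity is $v$, the diffusion velocity is $u=-D\nabla\ln\rho$, and the
total velocity is $V=v+u$. The letters $c$ and $C$ denote positive constants
that may change from line to line.

\section*{\small 2. Exact reduction of the original equations}

With $\sigma=\hbar\theta$ and $v=\sigma_q$, Eqs.~(34) and (35) of \cite{GS}
read
\begin{gather*}
\rho_t+(\rho\sigma_q)_q=D\rho_{qq},\\
\sigma_t+\tfrac12\sigma_q^2+D\sigma_{qq}+U=
\tfrac{\hbar^2}{8}(1+2\alpha^2)\bigl[(\ln\rho)_q^2+2(\ln\rho)_{qq}\bigr].
\end{gather*}
We put $\Phi=\sigma-D\ln\rho$, which is a nonlinear gauge transformation in
the sense of \cite{DGN}. Using $(\ln\rho)_t=-\Phi_{qq}-\Phi_q(\ln\rho)_q$ and
\eqref{D}, we obtain
\begin{equation*}
\rho_t+(\rho\Phi_q)_q=0,\qquad
\Phi_t+\tfrac12\Phi_q^2+U=
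\frac{\hbar^2\alpha^2}{2}\,\frac{(\sqrt\rho)_{qq}}{\sqrt\rho}.
\end{equation*}
For $T>0$, the function $\sqrt\rho\,e^{i\Phi/\hbar\alpha}$ therefore solves
the linear Schr\"odinger equation with $\hbar$ replaced by $\hbar\alpha$.
Its $L^2$ distance from a stationary state is constant in time. For $T=0$,
we have the reversible equations of a classical ensemble.

The truncated system (42) of \cite{GS} is
\begin{equation*}
u_t+(uV)_q=0,\qquad v_t+vv_q-(1+2\alpha^2)uu_q=-U_q .
\end{equation*}
Its characteristic velocities are $V\pm i\sqrt2\,\alpha u$, so for $T>0$ it
is elliptic wherever $u\ne0$. In the simulated case $T=0$, $U=0$, the sum
of the equations is $V_t+VV_q=0$. Along $q=q_0+tV_0(q_0)$ we then have
\begin{equation*}
V=V_0(q_0),\qquad u=\frac{u_0(q_0)}{1+tV_0'(q_0)} .
\end{equation*}
Consider a localized perturbation of a constant state. If $V_0$ is constant,
the perturbation moves without changing shape. Otherwise $\min V_0'<0$, and
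smoothness is lost at $t=-1/\min V_0'$.

Thus, the damping reported in \cite{GS} is not a property of smooth
solutions of these equations, and the equation for $v$ has to be changed.

\section*{\small 3. Two-velocity hydrodynamics with shear viscosity}

\subsection*{\small 3.1. Equations and balance relations}

We keep the Fokker--Planck equation, now for $q\in\R^d$, and equate the
force to Nelson's backward mean derivative of the drift:
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\nabla\cdot(\rho v)=D\Delta\rho,\\
v_t+(v+2u)\cdot\nabla v-D\Delta v=f,\qquad f=-\nabla U-\Theta\nabla\ln\rho .
\end{cases}
\end{equation}
The constant $\Theta\ge0$ allows an isothermal pressure $\Theta\rho$. The
setting of \cite{GS} corresponds to $\Theta=0$. The equations themselves are
known. This form of Newton's law appears in \cite{KK}, and its equivalence
to the quantum Navier--Stokes system is the effective-velocity
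transformation of \cite{Jun}. We recall the relations that we need.

Let $\Dt=\partial_t+V\cdot\nabla$ and
$Lg=D\rho^{-1}\nabla\cdot(\rho\nabla g)$, so that $(\Dt-L)v=f$. We write
$(\nabla V)_{ik}=\partial_kV_i$ and denote the symmetric part of this matrix
by $S$. The notations $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to
$L^2(\rho\,dq)$, and $\|\cdot\|_p$ to $L^p(dq)$. The first equation in
\eqref{sys} gives, for any function $g$,
\begin{gather}
\rho(\Dt-L)g=\partial_t(\rho g)+\nabla\cdot(\rho gv)-D\Delta(\rho g),
\label{cons}\\
\Dt u=D\nabla\dv V-(\nabla V)^{\mathsf T}u
=D\rho^{-1}\nabla\cdot\bigl(\rho(\nabla V)^{\mathsf T}\bigr).\label{u}
\end{gather}
Adding the equations for $u$ and $v$, we find
\begin{equation}\label{NS}
\begin{split}
\partial_t(\rho V)+\nabla\cdot(\rho V\otimes V)
&=2D\nabla\cdot(\rho S)-D\nabla\cdot(\rho\nabla u)+\rho f\\
&=2D\nabla\cdot(\rho S)-\rho\nabla\mu,
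\end{split}
\end{equation}
where
\begin{equation*}
\mu=U+\Theta\ln\rho+Q,\qquad
Q=-2D^2\frac{\Delta\sqrt\rho}{\sqrt\rho}=D\dv u-\tfrac12|u|^2 .
\end{equation*}
The shear viscosity is $\rho D$, in agreement with formula (14) of
\cite{GS}.

We multiply \eqref{NS} by $V$ and \eqref{u} by $\rho u$ and integrate. The
terms $\pm D\langle\nabla u,\nabla V\rangle$ cancel, and hence
\begin{equation}\label{E}
\dot E=-2D\|S\|^2,\qquad
E=\int\rho\bigl(\tfrac12|V|^2+\tfrac12|u|^2+U+\Theta\ln\rho\bigr).
\end{equation}
The equation for $v$ gives the Bresch--Desjardins relation \cite{BD}
\begin{equation}\label{BD}
\tfrac12\tfrac{d}{dt}\|v\|^2=-D\|\nabla v\|^2+\langle f,v\rangle .
\end{equation}
Since $\nabla u$ is symmetric and
$\int\rho|u|^4=D\int\rho\dv(|u|^2u)$, we also have
\begin{equation}\label{four}
|\nabla u|\le|S|+|\nabla v|,\qquad
\bigl\||u|^2\bigr\|\le(2+\sqrt d)D\|\nabla u\| .
\end{equation}

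Put $\ell=1+|q|^2$. Throughout, $U$ is smooth and $|\nabla U|^2\le C\ell$.
We call $U$ \emph{confining} if also $U\ge c|q|^2-C$. We consider smooth
solutions with $\int\rho=1$ and
\begin{equation}\label{class}
ce^{-C\ell}\le\rho\le Ce^{-c\ell},\qquad |v|^2\le C\ell .
\end{equation}
Smooth normalized initial data are \emph{admissible} if they satisfy
\eqref{class} and $|u|^2\le C\ell$. No smallness is required.

\subsection*{\small 3.2. Equilibrium state}

We show that for confining $U$ there is exactly one positive normalized
density $\rho_\infty$ with constant $\mu$, and that it is admissible together
with $v_\infty=-u_\infty$. For $a=\sqrt\rho$, the equation is
\begin{equation}\label{stat}
2D^2\Delta a=(U+2\Theta\ln a-\mu)a .
\end{equation}
A nonnegative solution is obtained by minimizing $E$ at $V=0$, because sets
of bounded energy are compact in $L^2$. It is positive by the strong maximum
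principle and smooth by elliptic regularity.

Let $a\in L^2$ be any positive solution. For small $\epsilon$ and all
$M\ge1$, the function $a_+=Me^{-\epsilon|q|^2}$ is a supersolution of
\eqref{stat} outside a fixed ball, with $U+2\Theta\ln a_+-\mu\ge0$ there.
We choose $M$ so that $a<a_+$ on that ball. Then $\max(a-a_+,0)$ is
subharmonic and square integrable, so it vanishes.

It follows that $\Delta a\le C\ell a$. The same argument applied to
$\max(\delta e^{-N|q|^2}-a,0)$, with $N$ large and $\delta$ small, gives a
Gaussian lower bound. Now $|\Delta a|\le C\ell a$. The Harnack inequality
and the gradient estimate \cite{GT} on balls of radius $\ell^{-1/2}$ give
$|u|^2\le C\ell$.

For two solutions, integration by parts gives
\begin{equation*}
0=\int(\rho_1-\rho_2)(\mu_1-\mu_2)
=\tfrac12\int(\rho_1+\rho_2)|u_1-u_2|^2
+\Theta\int(\rho_1-\rho_2)\ln\frac{\rho_1}{\rho_2}.
\end{equation*}
Both terms are nonnegative, so $\rho_1=\rho_2$.

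For $d=1$, $\Theta=0$, and $U=\omega^2q^2/2$, the density $\rho_\infty$ is
Gaussian with variance $D/\omega$, and $E=\omega D$. These are exactly the
thermal coordinate distribution and the Planck energy of a quantum
oscillator, as required of the equilibrium in \cite{GS}.

\section*{\small 4. Existence of solutions for all times}

We prove the following statement.

\medskip\noindent\textbf{A.} \emph{Let $d\ge1$; $U$ need not be confining.
For all admissible initial data, system \eqref{sys} has a smooth solution
for $t\ge0$ that satisfies \eqref{class} uniformly on bounded time
intervals. It is unique in this class and obeys \eqref{E}--\eqref{four}.
On a torus, a global smooth solution exists for all smooth data with
$\rho_0>0$.}

\subsection*{\small 4.1. Periodic approximation}

By \eqref{cons}, the flux $j=\rho v$ and the density satisfy
\begin{equation}\label{heat}
\rho_t-D\Delta\rho=-\nabla\cdot j,\qquad
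j_t-D\Delta j=-\nabla\cdot\frac{j\otimes j}{\rho}-\Theta\nabla\rho-\rho\nabla U .
\end{equation}
On a torus, the Duhamel formula and the contraction principle give a local
solution of this semilinear system. The solution is smooth and can be
continued as long as $\rho$, $1/\rho$, and $j$ remain bounded.

Let $\chi_n(q)=\chi(q/n)$, where $0\le\chi\le1$ is smooth, equals $1$ for
$|q|\le1$, and vanishes for $|q|\ge2$. On the torus $[-3n,3n]^d$, we replace
$U$, $v_0$, $\ln\rho_0$, and $\ell$ by
\begin{equation*}
\chi_nU,\quad \chi_nv_0,\quad \chi_n\ln\rho_0-(1-\chi_n)n^2,\quad
1+\chi_n|q|^2+(1-\chi_n)n^2 .
\end{equation*}
The assumed bounds on $\nabla U$ and on the data hold uniformly in $n$. So do
$|\nabla\ell|^2\le C\ell$, $|\nabla^2\ell|\le C$, and $\int e^{-c\ell}\le C$.
We fix $t_*$ and estimate the solution for $t\le t_*$ with constants
independent of $n$. For a fixed torus, the same argument applies with
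$\ell=1$.

\subsection*{\small 4.2. Joint upper bound for the density and the drift}

Put $w=|v|^2+\ell$, $\phi=\lambda(t)w$ with $0<\lambda\le1$, and
$G=\rho e^\phi$. With $b=2\lambda(\nabla\ell+\Theta v/D)$, system \eqref{sys}
gives
\begin{equation*}
(\Dt-L)\phi\le(\dot\lambda+C\lambda)w-2D\lambda|\nabla v|^2+u\cdot b .
\end{equation*}
By \eqref{cons},
\begin{equation*}
G_t+\nabla\cdot(Gv)-D\Delta G=G\bigl[(\Dt-L)\phi-D|\nabla\phi|^2\bigr].
\end{equation*}
We remove $u$ by the identity
$Gu\cdot b=-D\nabla\cdot(Gb)+DG(b\cdot\nabla\phi+\dv b)$ and use
\begin{equation*}
b\cdot\nabla\phi-|\nabla\phi|^2\le\tfrac14|b|^2\le C\lambda w,\qquad
\dv b\le2\lambda|\nabla v|^2+C\lambda .
\end{equation*}
The result is
\begin{equation}\label{G}
G_t+\nabla\cdot\bigl(G(v+Db)\bigr)-D\Delta G\le(\dot\lambda+C_1\lambda)wG .
\end{equation}
We take $\lambda=\lambda_0e^{-C_1t}$, so that the right-hand side vanishes.
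Here $\lambda_0\le1/2$ is so small that
$\rho_0e^{2\lambda_0w_0}\le Ce^{-c\ell}$.

Integrating \eqref{G} with $2\lambda$ in place of $\lambda$ gives
$\int\rho e^{2\lambda w}\le C$. Hence $\int G|v+Db|^{2d}\le C$. The norm of
$\nabla e^{Dt\Delta}$ from $L^{2d}$ to $L^\infty$ is at most $Ct^{-3/4}$.
The Duhamel formula for \eqref{G} therefore gives
\begin{equation*}
\sup G\le C+C(\sup G)^{1-1/(2d)} .
\end{equation*}
Thus $G\le M$ for some constant $M$. With $\lambda_*=\lambda(t_*)$, this
implies
\begin{equation}\label{up}
\lambda_*(|v|^2+\ell)\le\ln(M/\rho).
\end{equation}
In particular, $\rho\le Me^{-\lambda_*\ell}$ and $|j|\le C$. The norm of
$\nabla e^{Dt\Delta}$ from $L^\infty$ to $C^{1/2}$ is also at most
$Ct^{-3/4}$, and $\rho_0$ is Lipschitz. By \eqref{heat}, $\rho(t)$ is
therefore bounded in $C^{1/2}$.

\subsection*{\small 4.3. Lower bound for the density}

Suppose that $\rho(t_0)\ge ce^{-C_0\ell}$. We consider
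\begin{equation*}
J(t)=\int e^{-\nu\ell}(M/\rho)^{k(t)},\qquad \nu=4dC_0+1,\qquad k(t_0)=4d,
\end{equation*}
so that $J(t_0)\le C$. Let $p=\nabla\ln\rho$, $g=-\nu\nabla\ell$, and
$h=(k+1)p-g$. Integration by parts gives
\begin{equation*}
\dot J=\int e^{-\nu\ell}(M/\rho)^k
\bigl[\dot k\ln(M/\rho)-kh\cdot(Dp-v)\bigr].
\end{equation*}
The expression $|g|^2-kp\cdot g+\dv g$ has zero integral against the same
weight. After subtracting $D$ times this expression, the bracket becomes
\begin{multline*}
\dot k\ln\frac M\rho-\frac{Dk}{k+1}|h|^2+kh\cdot v-\frac{D}{k+1}|g|^2-D\dv g\\
\le\dot k\ln\frac M\rho+\frac{k(k+1)}{4D}|v|^2+C\nu .
\end{multline*}
We choose $\dot k=-k(k+1)/(4D\lambda_*)$. Then \eqref{up} gives
$\dot J\le C\nu J$. Moreover, $k\ge3d$ on an interval $[t_0,t_0+\tau]$ whose
length depends only on $d$ and $D\lambda_*$.

Let $\rho(t,q_0)=\delta$ at a time in this interval. By H\"older continuity,
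$\rho\le2\delta$ on a ball of radius $c\delta^2\le1$ about $q_0$. Since
$M/\rho\ge1$,
\begin{equation*}
C\ge J\ge c\,e^{-C\ell(q_0)}\delta^{2d}\delta^{-3d}.
\end{equation*}
Thus $\rho\ge ce^{-C\ell}$ up to the time $t_0+\tau$, with new constants.
The step $\tau$ does not depend on $C_0$, so finitely many steps reach
$t_*$. Together with \eqref{up}, this proves \eqref{class}. The periodic
solutions are therefore global.

\subsection*{\small 4.4. Passage to the whole space and uniqueness}

Local parabolic estimates \cite{LSU} for \eqref{heat} bound all derivatives
on compact sets, uniformly in $n$. A subsequence converges to a smooth
solution on $\R^d$ satisfying \eqref{class}.

On the tori, \eqref{class} and \eqref{E}--\eqref{four} bound
\begin{equation*}
\sup_{t\le t_*}(\|V\|+\|u\|)\quad\text{and}\quad
\int_0^{t_*}\bigl(\|\nabla v\|^2+\|\nabla u\|^2+\bigl\||u|^2\bigr\|^2\bigr)dt .
\end{equation*}
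These bounds pass to the limit by Fatou's lemma. Together with
\eqref{class}, they make the fluxes in \eqref{E}--\eqref{four} and in
\eqref{F} below integrable in space and time. Inserting $\chi_n$ and letting
$n\to\infty$ justifies these relations on $\R^d$.

For two solutions in the class \eqref{class}, the difference of the
nonlinear fluxes in \eqref{heat} is
$\delta j\otimes v_1+v_2\otimes(\delta j-v_1\delta\rho)$. For
$Y=\ell(\delta\rho)^2+|\delta j|^2$, the $L^2$ energy estimate and the
Gaussian decay give
\begin{equation*}
\frac d{dt}\int Y\le C\int\ell Y\le CN\int Y+Ce^{-cN}
\quad\text{for all }N\ge1 .
\end{equation*}
Hence $\int Y\le Ce^{(Ct-c)N}$, and $Y=0$ for $t<c/C$. Repeating this step
proves uniqueness and completes the proof of A.

\section*{\small 5. Study of relaxation in a confining field}

We say that a solution \emph{relaxes} if
\begin{equation}\label{relax}
\int|\rho-\rho_\infty|+\int\rho\bigl(|u-u_\infty|+|v-v_\infty|\bigr)\to0
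\qquad(t\to\infty).
\end{equation}
A \emph{rigid field} is a field $\xi+Rq$ with $R^{\mathsf T}=-R$.

\medskip\noindent\textbf{B.} \emph{Let $d\le3$, $T\ge0$, $\Theta\ge0$, and let
$U$ be confining. All solutions with admissible data relax if and only if
$U$ has neither of the following properties:}

(i) \emph{$K\cdot\nabla U\equiv0$ for some nonzero rigid field $K$;}

(ii) \emph{$\nabla^2U\,e\equiv ke$ for some unit vector $e$ and constant $k>0$.}

\noindent\emph{For every confining $U$, each limit of time shifts of the
density is a rigid motion of an everywhere positive profile. If $U$ is a
quadratic form with distinct eigenvalues, every solution relaxes in the
frame of its center of mass.}

\medskip
In particular, for $d=1$ every solution relaxes unless $U$ is an oscillator
potential. For the oscillator, only the motion of the center of mass
survives.

The dissipation in \eqref{E} vanishes whenever separate parts of the fluid
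move rigidly with vacuum between them. The main task is to exclude such
limits, although we have no lower bound for $\rho$ that is uniform in time.

\subsection*{\small 5.1. Limits of time shifts}

Since $\int\rho\ln\rho\ge-\epsilon\|q\|^2-C_\epsilon$ for every $\epsilon>0$,
relations \eqref{E}--\eqref{four} give, uniformly in $t\ge0$,
\begin{equation}\label{unif}
\begin{gathered}
\|V\|+\|u\|+\|q\|\le C,\qquad \int_0^\infty\|S\|^2\le C,\\
\int_t^{t+1}\bigl(\|\nabla V\|^2+\|\nabla u\|^2+\bigl\||u|^2\bigr\|^2\bigr)\le C .
\end{gathered}
\end{equation}
Let $t_n\to\infty$ and $\rho_n(t)=\rho(t_n+t)$, with the same notation for
the other fields. We pass to subsequences when needed. All norms in time
are taken over bounded intervals.

The functions $a_n=\sqrt{\rho_n}$ are bounded in $L^\infty_tH^1$ and have
bounded second moments. They are also bounded in $L^2_tH^2$, because
$4D^2\nabla^2a_n=a_n(u_n\otimes u_n-2D\nabla u_n)$. The continuity equation
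makes $\rho_n$ equicontinuous in time in a negative Sobolev space. By the
Arzel\`a--Ascoli theorem and interpolation for $d\le3$,
\begin{equation}\label{conv}
a_n\to a=\sqrt{\bar\rho}\quad\text{in }C_tL^2,\ \ L^2_tH^1,\ \text{and }L^1_tL^\infty .
\end{equation}

The momenta $\rho_nV_n$ are bounded in $L^2_tW^{1,1}$, and
$\int|q|\rho_n|V_n|\le C$. By \eqref{NS}, their time derivatives are bounded
in $L^2_tH^{-3}_{\rm loc}$. The Aubin--Lions lemma \cite{Sim} gives
$\rho_nV_n\to\bar\rho\bar V$ in $L^2_tL^1$. Here $\int\bar\rho|\bar V|^2\le C$,
and the limit momentum vanishes where $\bar\rho=0$, by Fatou's lemma.
The limit satisfies $\bar\rho_t+\nabla\cdot(\bar\rho\bar V)=0$.

\subsection*{\small 5.2. Continuity of the limit density}

Let $F\in C^2$ have a bounded Hessian, and let $b(q)$ be a smooth compactly
supported vector field. From \eqref{u} we obtain
\begin{multline}\label{F}
\frac d{dt}\int\rho F(u-b)=
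\int\rho\,\operatorname{tr}S\,\bigl[u\cdot\nabla F-D\nabla^2F:\nabla(u-b)\bigr]\\
-\int\rho\,\nabla F\cdot\bigl[(\nabla V)^{\mathsf T}u+V\cdot\nabla b\bigr].
\end{multline}
We take $b=0$ and $F=F_N$, where $F_N(u)=|u|^4$ for $|u|\le N$, continued
by its second-order Taylor polynomial in $|u|$. These functions are convex
and increase to $|u|^4$. Since $\nabla F_N$ is parallel to $u$, the last
integral contains only the symmetric part of $\nabla V$. By \eqref{four},
\begin{equation*}
\Bigl|\frac d{dt}\int\rho F_N(u)\Bigr|\le C_N\|S\|\,\|\nabla u\| .
\end{equation*}

For the shifted solutions, the right-hand side tends to zero in $L^1_t$. By
\eqref{unif}, $\int\rho_n|u_n|^4\le C$ at some time in $[0,1]$. Hence
$\limsup_n\int\rho_nF_N(u_n)\le C$ at every time, with $C$ independent of
$N$. This integral is a convex lower semicontinuous functional of
$(\rho_n,\nabla\rho_n)$, and these converge weakly in $L^1$ at every time.
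Letting first $n$ and then $N$ tend to infinity, we find
\begin{equation}\label{W14}
\sup_t\|\nabla\bar\rho^{1/4}(t)\|_4\le C .
\end{equation}
Since $d<4$, the functions $\bar\rho(t)$ are uniformly H\"older continuous.
In view of \eqref{conv}, $\bar\rho$ is continuous in $(t,q)$.

\subsection*{\small 5.3. Absence of vacuum in the limit}

Let $I$ be an interval and $B$ a ball such that $\bar\rho>0$ on the closure
of $I\times B$. Let $I_n$ be the set of times in $I$ at which
$a/2\le a_n\le2a$ on $B$. By \eqref{conv}, $|I\setminus I_n|\to0$.

The fields $1_{I_n}V_n$ are bounded in
$L^\infty_tL^2(B)\cap L^2_tH^1(B)\subset L^{10/3}(I\times B)$ and converge in
measure to $\bar V$. They therefore converge in $L^2$, and their symmetric
gradients tend to zero. Consequently, $\bar V=\xi(t)+R(t)q$ is a rigid field
on $I\times B$ with bounded coefficients. The times outside $I_n$ contribute
at most $C|I\setminus I_n|$ to $\iint\rho_n|V_n|^2$. Thus
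$\rho_nV_n\otimes V_n$ converges to $\bar\rho\bar V\otimes\bar V$ in
$L^1(I\times B)$.

The viscous term in \eqref{NS} tends to zero. The quantum term converges by
\eqref{conv}, since it equals
\begin{equation*}
D^2\nabla\cdot(\nabla^2\rho-4\nabla\sqrt\rho\otimes\nabla\sqrt\rho)
=-\nabla(\rho Q)+Q\nabla\rho .
\end{equation*}
Denote by $\bar\mu\in L^2(I\times B)$ the function $\mu$ formed from
$\bar\rho$. The limit of \eqref{NS} has the right-hand side
$-\nabla(\bar\rho\bar\mu)+\bar\mu\nabla\bar\rho$. Also,
$\bar\rho_t=-\bar V\cdot\nabla\bar\rho$, so $\bar\rho\in H^1(I\times B)$.
We may therefore test with $\varphi/\bar\rho$ for smooth compactly supported
$\varphi$. This gives, in distributions,
\begin{equation}\label{rigid}
\dot\xi+R\xi+(\dot R+R^2)q+\nabla\bar\mu=0 .
\end{equation}
Taking the curl, we find $\dot R=0$. Moreover, all third derivatives of
$\bar\mu$ in $q$ vanish.

Countably many such cylinders cover $\{\bar\rho>0\}$. Hence, for almost
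every $t$, on each component $\Omega$ of $\{\bar\rho(t)>0\}$ the field
$\bar V$ is rigid and $\bar\mu$ is a polynomial. Fix such $t$ and $\Omega$.
In $\Omega$,
\begin{equation*}
2D^2\Delta a=Wa,\qquad W=U+2\Theta\ln a-\bar\mu .
\end{equation*}
On bounded subsets of $\Omega$, $W$ is bounded above and $Wa$ is bounded.

By \eqref{W14}, $z=a^{1/2}1_\Omega$ belongs to $W^{1,4}(\R^d)$. We test the
equation with $\varphi\,\zeta(z/\delta)$, where $\varphi\in C_0^\infty(\R^d)$
and the smooth function $\zeta$ equals $0$ on $[0,1]$ and $1$ on
$[2,\infty)$. Since $\nabla a=2z\nabla z$ in $\Omega$, the term containing
$\zeta'$ is at most
\begin{equation*}
C\int_{\{\delta<z<2\delta\}}|\varphi|\,|\nabla z|^2\to0\qquad(\delta\to0).
\end{equation*}
Thus $a1_\Omega$ satisfies the equation on all of $\R^d$, with no source on
$\partial\Omega$. In every ball it is a nonnegative weak supersolution of
$-\Delta+C$ for some $C$. Such a function is either positive or identically
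zero \cite[Theorem 8.19]{GT}. Consequently, $\Omega=\R^d$.

\subsection*{\small 5.4. Classification of the rigid motions}

We now have $\bar V=\xi(t)+R(t)q$ on the whole space for almost every $t$.
Every instant lies in one of the cylinders of Sec.~5.3, because
$\bar\rho(t)\not\equiv0$. Hence $R$ is constant and $\xi$ is locally bounded.
Let $y(t)$ be the center of mass of $\bar\rho$. By \eqref{unif}, $y$ and
$\dot y=\int\bar\rho\bar V$ are bounded. The continuity equation gives
\begin{equation*}
\bar V=\dot y+R(q-y),\qquad
\bar\rho(t,y+e^{tR}\eta)=r(\eta)>0
\end{equation*}
with a fixed profile $r$. This proves the assertion of B about rigid
motions.

In the variable $\eta$, the difference $\bar\mu-U$ is a function $h(\eta)$
independent of time. Equation \eqref{rigid} becomes
\begin{equation*}
e^{-tR}\bigl[\nabla U(y+e^{tR}\eta)+\ddot y\bigr]+R^2\eta=-\nabla h(\eta).
\end{equation*}
It follows that $h$ and $y$ are smooth. Setting $\eta=0$ shows that
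$\ddot y$ is bounded. Differentiation in $t$ yields
\begin{equation}\label{key}
\nabla(\bar V\cdot\nabla U)=R\ddot y-\dddot y .
\end{equation}
There are three cases.

1. Let $R\ne0$. We average \eqref{key} over $[0,t]$ and let $t\to\infty$
along a sequence for which the averages of $\xi=\dot y-Ry$ converge. The
right-hand side tends to zero. We obtain a nonzero rigid field $K$ for which
$K\cdot\nabla U$ is constant. This constant is zero at a minimum of $U$, so
(i) holds.

2. Let $R=0$ and $\dot y\not\equiv0$. Then
$\nabla^2U(q)\dot y=-\dddot y$ for all $q$ and $t$. The span of the vectors
$\dot y(t)$ is therefore invariant under $\nabla^2U(q)$, and the restriction
is a symmetric operator independent of $q$. It has an eigenvector $e$, whose
eigenvalue is positive because $U$ is confining. Thus (ii) holds.

3. Let $R=0$ and $\dot y\equiv0$. Then $\bar V=0$ and $\bar\mu$ is constant.
By Sec.~3.2, $\bar\rho=\rho_\infty$.

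If (i) and (ii) fail, only case 3 can occur. If $U$ is a quadratic form,
the center of mass of the solution obeys Newton's equation by \eqref{NS}.
Passing to its frame gives another solution of \eqref{sys}, whose limits
have $y\equiv0$. This excludes case 2. Distinct eigenvalues exclude (i) and
hence case 1. In both situations, $\rho(t)\to\rho_\infty$ in $L^1$.

\subsection*{\small 5.5. Convergence of the velocities}

Let $g$ denote $u$ or $v$. In case 3, Sec.~5.1 gives
$\rho_ng_n\to\rho_\infty g_\infty$ in $L^1$ at almost every time, along a
subsequence. We must obtain convergence at the prescribed times $t_n$.

Take $F(z)=\sqrt{1+|z|^2}-1$ and a smooth compactly supported $b$. Then
\begin{equation*}
\frac d{dt}\int\rho F(g-b)\le C_b\bigl(1+\|\nabla V\|+\|S\|\,\|\nabla u\|\bigr).
\end{equation*}
For $g=u$, this follows from \eqref{F}. For $g=v$, it follows from
\eqref{cons}, the convexity of $F$, and
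$(\Dt-L)(v-b)=f-(v+2u)\cdot\nabla b+D\Delta b$.

We integrate from $t_n-s$ to $t_n$, where $-s\in(-1,0)$ is a time of
convergence. The integrand $\rho F(g-b)$ is a Lipschitz function of
$(\rho,\rho g)$, so \eqref{unif} gives
\begin{equation*}
\limsup_n\int\rho F(g-b)\Big|_{t_n}\le\int\rho_\infty F(g_\infty-b)+C_b\sqrt s .
\end{equation*}
Let $s\to0$. Since $|\nabla F|\le1$ and the second moments are bounded,
\begin{equation*}
\limsup_n\int\rho F(g-g_\infty)\Big|_{t_n}\le2\int\rho_\infty|g_\infty-b| .
\end{equation*}
The right-hand side can be made arbitrarily small. Finally,
$|z|\le\epsilon+C_\epsilon F(z)$. As the sequence $t_n$ was arbitrary,
\eqref{relax} follows.

\subsection*{\small 5.6. Undamped motions}

It remains to prove necessity. Under (ii), put $y=e\cos\sqrt k\,t$,
$\rho=\rho_\infty(q-y)$, and $V=\dot y$. Then $S=0$ and
$\nabla\mu=\nabla U(q)-\nabla U(q-y)=-\ddot y$, so \eqref{NS} holds.

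Under (i), the potential $U-\epsilon^2|K|^2/2$ is confining for small
$\epsilon$ and is invariant under the flow of $K$. Its equilibrium density
$\rho$ is invariant as well, by uniqueness. Since
$K\cdot\nabla K=-\nabla|K|^2/2$, the pair $\rho$, $V=\epsilon K$ is a steady
solution.

Both solutions have admissible data by Sec.~3.2. In neither does
$\int\rho|V|$ tend to zero, as \eqref{relax} would require. Statement B is
proved.

\section*{\small 6. Relaxation of fluctuations of a homogeneous state}

We now take $U=0$, as in the simulation of \cite{GS}, with periodic boundary
conditions. Here we can allow a pressure $P=\Theta\rho^\gamma$ with
$\Theta\ge0$ and $\gamma\ge1$, that is, $f=-\nabla P/\rho$.

\medskip\noindent\textbf{C.} \emph{On a torus of dimension $d\le3$, every
global smooth solution with $\rho>0$ converges exponentially, in each norm
$C^k$, to constant density and velocity. In particular, its density has a
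positive lower bound that is uniform in time.}

\medskip
For $\gamma=1$, this covers all smooth data with $\rho_0>0$, by A. It also
covers the global strong solutions of \cite[Theorem 1.2]{HM} ($d=2$,
$\gamma\ge1$, and $d=3$, $1\le\gamma<11/4$), which are smooth for $t>0$.

We normalize the mean density to $1$ and choose the frame in which
$\int j=0$. Define $\Pi\ge0$ by $\Pi''=P'/\rho$ and $\Pi(1)=\Pi'(1)=0$.
Relation \eqref{E} holds with $\Pi$ in place of $\Theta\rho\ln\rho$, and
\eqref{BD} becomes
\begin{equation*}
\dot{\mathcal B}=-D\|\nabla v\|^2-D\int\Pi''|\nabla\rho|^2,\qquad
\mathcal B=\tfrac12\|v\|^2+\int\Pi .
\end{equation*}
Hence $\|\nabla v\|^2+\|\nabla u\|^2$ is integrable over $(0,\infty)$ and is
arbitrarily small at suitable times. At such a time, \eqref{four} and the
embedding $W^{1,4}\subset C^0$ make $\rho-1$ uniformly small. Then
$H^1\subset L^6$ and $\int\rho v=0$ make $j$ small in $L^6$. Shifting the
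origin of time, we may assume that $\|\rho-1\|_\infty+\|j\|_6\le\epsilon$ at
$t=0$.

As long as $|\rho-1|\le1/2$, the Poincar\'e inequality gives
$\mathcal B\le C\epsilon^2e^{-ct}$. Since $\|P-P(1)\|_2^2\le C\mathcal B$,
interpolation gives $\|P-P(1)\|_6\le C\epsilon^{1/3}e^{-ct}$.

The norms of $\nabla e^{Dt\Delta}$ from $L^3$ to $L^6$, from $L^6$ to $L^6$,
and from $L^6$ to $L^\infty$ are at most $Ct^{-3/4}e^{-c_0t}$. Take $c<c_0$
and put $N(t)=\sup_{s\le t}e^{cs}\|j(s)\|_6$. The Duhamel formula for
\eqref{heat}, with $\nabla P$ in place of $\Theta\nabla\rho$, yields
\begin{equation*}
N\le C\epsilon^{1/3}+CN^2,\qquad e^{ct}\|\rho-1\|_\infty\le C\epsilon+CN .
\end{equation*}
For small $\epsilon$, continuity in time shows that $N\le2C\epsilon^{1/3}$
and $|\rho-1|<1/2$ for all $t\ge0$.

Two more applications of the Duhamel formula, from $L^3$ to $L^{12}$ and from
$L^6$ to $L^\infty$, bound $j$ uniformly. Parabolic estimates then bound all
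derivatives uniformly in time. Interpolation with the exponential decay of
$\|\rho-1\|_\infty+\|j\|_6$ proves C.

\section*{\small 7. Conclusion}

System \eqref{NS} is the quantum Navier--Stokes system \cite{BM,Jun} with
matched viscosity and capillarity. Huang, Meng, and Zhang \cite{HMZ}
constructed its large strong solutions on the torus in two and three
dimensions, using a logarithmic relation between $v$ and $1/\rho$. Gu, Huang,
and Lei \cite{GHL} allowed vacuum at infinity, with bounded $v$ and
$\nabla\ln\rho$ and no external field. Estimate \eqref{up} is of the same
kind as their estimates linking the effective velocity to the logarithm of
the density. Their hypotheses exclude the Gaussian equilibria considered
here. Statement A includes these states, external fields, and all
dimensions, but only isothermal or zero pressure.

Faupin, Lacroix-Violet, and Lequeurre \cite{FLL} constructed weak solutions in
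a harmonic potential for general viscosity and capillarity and for rougher
data than ours. Exponential decay was proved on the torus with an added drag
force in \cite{BGLV}. Without drag, Huang and Meng \cite{HM} proved
convergence on the torus for viscosities sublinear in $\rho$. For the present
coefficients, they obtained a uniform upper bound for the density and left
the lower bound open. Statement C supplies it, starting from their device of
selecting times at which the density is nearly constant.

To our knowledge, B is the first relaxation criterion for large solutions of
this system in a confining field. The use of time shifts is classical for
viscous fluids \cite{FP}. The exceptions (i) and (ii) correspond to the
rotations and harmonic directional modes found for linear kinetic equations
in \cite{CDH}. The additional step needed here is the proof, in Secs.~5.2 and
5.3, that a limit motion cannot contain vacuum.

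Statement B gives no rate and does not assert convergence of the energy.
For an anharmonic potential at $T>0$, $\rho_\infty$ is the equilibrium of
the model, and we do not identify it with the Gibbs distribution. Within
these limits, the mechanism proposed in \cite{GS} is established for the
corrected equations at every temperature.

\end{document}
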